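\documentclass[11pt, leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{mathptmx}

\title{A short proof of the growth estimate for the\\ infinity Laplacian with strong absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def \dist {\mathrm{dist}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Ara\'ujo, Leit\~ao and Teixeira proved that nonnegative solutions of $\Delta_\infty u=\lambda (u^+)^\gamma$, $0\le\gamma<3$, grow at most like $\dist^{\frac{4}{3-\gamma}}$ away from their free boundary. We obtain this theorem by applying the definition of viscosity supersolution once, with a square root as the test function. The proof uses no comparison principle, Harnack inequality, compactness, iteration or explicit solution of the equation. The resulting constant depends only on $\lambda$ and $\gamma$.

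\medskip

\noindent \textbf{Keywords:} Infinity Laplacian, dead cores, free boundary, regularity

\medskip

\noindent \textbf{AMS Subject Classifications:} 35J60, 35B65
\end{abstract}

\section{Introduction}

The infinity Laplacian,
\begin{equation}\label{op}
	\Delta_\infty u := \langle D^2u\, Du, Du\rangle,
\end{equation}
first appeared in Aronsson's work \cite{A} on optimal Lipschitz extensions, and Jensen \cite{J} later identified these extensions with the viscosity solutions of $\Delta_\infty u=0$. Such solutions have limited smoothness: Aronsson's example $x^{4/3}-y^{4/3}$ is no better than $C^{1,\frac13}$. The Dirichlet problem with a source term of strict sign was solved by Lu and Wang \cite{LW}.

\medskip

This note concerns the equation with strong absorption
\begin{equation}\label{eq}
	\mathcal{L}^{\gamma}_{\infty}\, u := \Delta_\infty u-\lambda (u^+)^\gamma=0 \quad \mbox{in} \quad \Omega,
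\end{equation}
where $\lambda>0$ and $0\le\gamma<3$. Its nonnegative solutions may vanish on whole regions, called plateaus or dead cores. The main result of Ara\'ujo, Leit\~ao and Teixeira, \cite[Theorem 4.2]{ALT}, says that near any point $X_0\in\partial\{u>0\}\cap\Omega$ such a solution satisfies
\begin{equation}\label{growth}
	u(X)\le C\,|X-X_0|^{\frac{4}{3-\gamma}},
\end{equation}
with $C$ depending on $\lambda$, $\gamma$, $\|u\|_{L^\infty(\Omega)}$ and $\dist(X_0,\partial\Omega)$. For the obstacle problem, which corresponds to $\gamma=0$, the estimate is due to Rossi, Teixeira and Urbano \cite{RTU}.

\medskip

In \cite{ALT}, a flattening lemma is derived from Lipschitz estimates, compactness and the strong maximum principle, and is then iterated over dyadic balls. Diehl and Teymurazyan \cite{DT} carried this scheme over to more general absorption terms. Bezerra J\'unior, da Silva, Nascimento and S\'a \cite{BSNS} treated weighted equations by combining a dyadic argument with a Harnack inequality.

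\medskip

The simplest earlier proof known to us, and the closest to ours, is the recent one of Chen and Jiang, \cite[Theorem 3.1]{CJ}. It is stated for $0<\gamma<3$ and gives the optimal constant $\tau$ in \eqref{growth}. Assuming that the estimate fails at $X$, they choose a radius $R$ and a coefficient $\tilde\tau>\tau$, and use the explicit one-dimensional solution to build the barrier $\tilde\tau\,(R-|Y-X|)^{4/(3-\gamma)}$. They then remove a small ball around $X$ and apply, in the remaining annulus, the comparison principle \cite[Lemma 3.2]{ALT}, which is proved by doubling variables.

\medskip

We show that \eqref{growth} requires neither a barrier fitted to the absorption term nor a comparison principle. The function
$$
	Y\longmapsto u(Y)+u(X)\sqrt{\frac{|Y-X|}{|X_0-X|}}
$$
takes the same value at $X$ and at $X_0$, and so it has a minimum point other than $X$. The supersolution inequality at that point gives \eqref{growth}. This is the whole proof of Theorem \ref{main}. There is no parameter to select and no limit to take. The test function is the same for all $\lambda$ and $\gamma$, and the exponent $\frac{4}{3-\gamma}$ need not be known in advance.

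\medskip

The constant so obtained, $(16\lambda)^{1/(3-\gamma)}$, is independent of $u$, $\Omega$ and the dimension, which is more than \cite[Theorem 4.2]{ALT} asserts. It is larger than $\tau$. For completeness, Theorem \ref{sharp} recovers $\tau$ by testing with the profile of Chen and Jiang instead, again without the comparison principle.

\medskip

The ingredients of the argument have a history. Placing the vertex of a radial function at the point to be estimated is the idea behind comparison with cones \cite{CEG} and Bhattacharya's proof of the Harnack inequality \cite{B}. It is also used in \cite{CJ}; see \cite{BM, BV} for Harnack inequalities with source or lower order terms. Concave powers of the distance are standard test functions since Ishii and Lions \cite{IL}, and Imbert and Silvestre \cite{IS} slide a square root cusp beneath supersolutions to obtain measure estimates. Our contribution is the observation that one cusp, normalized by $u(X)$ and $|X-X_0|$, already yields the sharp exponent.

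\medskip

Finally, the form of the absorption term enters only at the end of the proof. The same lines therefore cover general right-hand sides, Remark \ref{general}, and give the strong maximum principle at the critical exponent $\gamma=3$, Theorem \ref{smp}.

\section{Notations}

Throughout, $\Omega\subset\mathbb{R}^n$ is open, $B_r(X)$ is the open ball with center $X$ and radius $r$, and $t^+:=\max\{t,0\}$.

A function $u\in C(\Omega)$ satisfies $\Delta_\infty u\le f(X,u)$ in the \textit{viscosity sense} if
\begin{equation}\label{def}
	\Delta_\infty\varphi(Z)\le f(Z,u(Z))
\end{equation}
whenever $u-\varphi$ has a local minimum at $Z\in\Omega$ and $\varphi$ is $C^2$ near $Z$. Asking for $\varphi\in C^2(\Omega)$ gives the same notion, as one sees by multiplying $\varphi$ by a cut-off function. When $f(X,t)=\lambda(t^+)^\gamma$ we call $u$ a \textit{supersolution} of \eqref{eq}. Every viscosity solution is a supersolution, and we shall use nothing else about solutions.

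For $\gamma=0$ we read $(t^+)^0$ as $1$ if $t\ge0$ and as $0$ if $t<0$. Setting $0^0=0$ would only shrink the class of supersolutions, so our results hold under that convention too.

\section{Preliminaries}

We need one computation. Let $\varphi(Y)=h(s)$, where $s=|Y-X|>0$, and put $e=(Y-X)/s$. Then $D\varphi=h'(s)\,e$ and $\langle D^2\varphi\, e,e\rangle=h''(s)$, so that
\begin{equation}\label{radial}
	\Delta_\infty\varphi=h'(s)^2\,h''(s).
\end{equation}
In particular, for a constant $K>0$,
\begin{equation}\label{cusp}
	\Delta_\infty\left(-K\sqrt{|Y-X|}\right)=\frac{K^2}{4s}\cdot\frac{K}{4s^{3/2}}=\frac{K^3}{16\,|Y-X|^{5/2}}.
\end{equation}

As in \cite{ALT}, we work with nonnegative functions. The next remark explains this standing hypothesis and is not used later.

\begin{remark}
Nonnegativity is automatic for the Dirichlet problem of \cite{ALT}, in which $\Omega$ is bounded, $u\in C(\overline\Omega)$ and $u\ge0$ on $\partial\Omega$. Indeed, suppose $\min u<0$ and fix $P\notin\overline\Omega$. For small $K>0$, the function $u(Y)+K\sqrt{|Y-P|}$ attains its minimum over $\overline\Omega$ at a point where $u<0$. This point lies in $\Omega$, and there \eqref{def} contradicts \eqref{cusp}.

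Without a sign condition, \eqref{growth} is false. For $0<\gamma<3$, let $g$ solve
$$
	g'=\left(1+\tfrac{4\lambda}{1+\gamma}\,(g^+)^{1+\gamma}\right)^{1/4}, \qquad g(0)=0.
$$
Then $g\in C^2$ and $(g')^2g''=\lambda(g^+)^\gamma$. Hence $u(X)=g(X_1)$ solves \eqref{eq}, and it crosses zero with slope one.
\end{remark}

\section{The geometric regularity estimate}

By continuity, $u$ vanishes on $\partial\{u>0\}\cap\Omega$. The following statement thus contains \cite[Theorem 4.2]{ALT}.

\begin{theorem}\label{main}
Let $0\le\gamma<3$, let $u$ be a nonnegative supersolution of \eqref{eq}, and let $X_0\in\Omega$ be a zero of $u$. Then
\begin{equation}\label{conclusion}
	u(X)\le(16\lambda)^{\frac{1}{3-\gamma}}\,|X-X_0|^{\frac{4}{3-\gamma}}
\end{equation}
for every $X\in\Omega$ with $|X-X_0|<\dist(X,\partial\Omega)$, and in particular whenever $|X-X_0|<\frac12\dist(X_0,\partial\Omega)$.
\end{theorem}

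\begin{proof}
Write $m:=u(X)$ and $r:=|X-X_0|$. We may assume $m>0$, so that $r>0$. The function
$$
	w(Y):=u(Y)+m\sqrt{\frac{|Y-X|}{r}}
$$
equals $m$ at both $X$ and $X_0$, and it exceeds $m$ outside the compact ball $\overline{B_r(X)}\subset\Omega$. It therefore attains its minimum over $\Omega$ at some $Z\in\overline{B_r(X)}$. We can take $Z\ne X$, because if $X$ is a minimum point then so is $X_0$. Note that $u(Z)\le w(Z)\le m$. Applying \eqref{def} at $Z$, with the test function in \eqref{cusp} and $K=m/\sqrt r$, we get
\begin{equation}\label{key}
	\frac{m^3}{16\,r^4}\le\frac{m^3}{16\,r^{3/2}\,|Z-X|^{5/2}}\le\lambda\,u(Z)^\gamma\le\lambda\,m^\gamma.
\end{equation}
Hence $m^{3-\gamma}\le16\lambda\,r^4$, which is \eqref{conclusion}.
\end{proof}

\begin{remark}\label{general}
The equation plays no part in the choice of $Z$. Suppose only that $u\ge0$, $u(X_0)=0$ and $\Delta_\infty u\le f(X,u)$, for an arbitrary function $f$. If $u(X)>0$ and $r=|X-X_0|<\dist(X,\partial\Omega)$, the same proof gives
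$$
	u(X)^3\le16\,r^4\,\sup\left\{f(Z,t)\;:\;|Z-X|\le r,\ \ 0\le t\le u(X)\right\}.
$$
For $f=\lambda(X)\,t^\gamma$ with a bounded coefficient, as in \cite[Remark 4.3]{ALT}, this is \eqref{conclusion} with $\|\lambda\|_\infty$ in place of $\lambda$. For the weighted term $f=|X-X_0|^\beta\,t^\gamma$, $\beta\ge0$, we use $|Z-X_0|\le2r$ and find
$$
	u(X)\le\left(2\,|X-X_0|\right)^{\frac{4+\beta}{3-\gamma}},
$$
which is the rate in \cite[Theorem 1]{BSNS}.
\end{remark}

\section{Radial profile and the optimal constant}

The proof of \eqref{growth} is complete. If the best constant is wanted, one has to bring in the explicit profile $\tau s^\alpha$ of \cite[Section 5]{ALT}, where
$$
	\alpha:=\frac{4}{3-\gamma} \quad\mbox{and}\quad \tau^{3-\gamma}:=\frac{\lambda}{\alpha^3(\alpha-1)}=\lambda\,\frac{(3-\gamma)^4}{64(1+\gamma)}.
$$
For solutions and $0<\gamma<3$, the estimate below is due to Chen and Jiang \cite{CJ}, and so is the shape of the test function. We only replace their use of the comparison principle by a minimization.

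\begin{theorem}\label{sharp}
In Theorem \ref{main}, the constant $(16\lambda)^{\frac{1}{3-\gamma}}$ can be replaced by $\tau$.
\end{theorem}

\begin{proof}
With $m>0$ and $r$ as before, fix $r<R<\dist(X,\partial\Omega)$ and set
$$
	\varphi(Y):=m\left(1-\frac{|Y-X|}{R}\right)^{\alpha} \quad\mbox{in}\quad \overline{B_R(X)}.
$$
The difference $u-\varphi$ is zero at $X$, nonnegative on $\partial B_R(X)$ and negative at $X_0$. Its minimum is thus attained at a point $Z$ with $0<|Z-X|<R$ and $0\le u(Z)<\varphi(Z)$. From \eqref{radial}, the identity $3\alpha-4=\alpha\gamma$ and \eqref{def},
$$
	\alpha^3(\alpha-1)\,\frac{m^{3-\gamma}}{R^4}\,\varphi(Z)^\gamma=\Delta_\infty\varphi(Z)\le\lambda\,u(Z)^\gamma\le\lambda\,\varphi(Z)^\gamma.
$$
So $m\le\tau R^\alpha$, and we let $R\searrow r$.
\end{proof}

Equality holds for $u(X)=\tau\,(X_1^+)^\alpha$, with $X_0=0$ and $X$ on the positive $X_1$-axis. Hence neither the exponent nor the constant can be improved.

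\section{The critical exponent $\gamma=3$}

In \cite[Theorem 7.1]{ALT}, the strong maximum principle for $\mathcal{L}^3_\infty$ is obtained by combining \eqref{growth} with a Hopf-type barrier and the comparison principle. It can also be read directly from \eqref{key}.

\begin{theorem}\label{smp}
Let $\Omega$ be connected and let $u\ge0$ satisfy $\Delta_\infty u\le\lambda u^3$ in $\Omega$ in the viscosity sense. Then either $u>0$ in $\Omega$ or $u\equiv0$.
\end{theorem}

\begin{proof}
The derivation of \eqref{key} did not use $\gamma<3$. For $\gamma=3$ it shows that, if $u(X_0)=0$, $u(X)>0$ and $|X-X_0|<\frac12\dist(X_0,\partial\Omega)$, then $16\lambda\,|X-X_0|^4\ge1$. Thus $u$ vanishes in a neighborhood of each of its zeros. The set $\{u=0\}$ is then open and closed in $\Omega$, so it is empty or all of $\Omega$.
\end{proof}

\end{document}
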